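# Directional transience and condition (T) for random walks in strong mixing environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider uniformly elliptic random walks in strong mixing random environments on $\mathbb Z^d$, $d\ge2$. We prove that transience in an open set of directions implies Sznitman's condition $(T)$, whatever the exponential mixing rate. This replaces the polynomial hypothesis of Guerra, Valle and Vares by a hypothesis with no rate of decay, and improves their stretched exponential conclusion to an exponential one. It also proves a conjecture of Guerra.

## 1 Introduction

Most of the theory of ballistic random walks in random environment starts from a quantitative bound on the probability of a long backtrack. The standard assumptions are Sznitman's conditions $(T)$ and $(T')$ [Sz01, Sz02]. A basic question is whether they follow from the mere fact that the walk escapes.

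For uniformly elliptic i.i.d. environments the answer is now known. Berger, Drewitz and Ramírez [BDR14] derived $(T')$ from a polynomial bound, and Guerra and Ramírez [GR20] derived $(T)$ from $(T')$. The preprint [OAI26] proves that directional transience implies positive speed. From its estimates, Ramírez, Rolla, Sabot and Weng [RRSW26] deduced $(T)$.

Less is known for mixing environments, where the renewal structure of Comets and Zeitouni [CZ04] is only approximate. Guerra [Gue19] obtained limit theorems under $(T)$. Guerra, Valle and Vares [GVV22] showed that polynomial decay of degree larger than $9d$ is equivalent to $(T')$, and left the equivalence with $(T)$ open. Guerra [Gue20] lowered the degree to $d-1$, again reaching only $(T')$ in the mixing case. He conjectured that transience in an open set of directions is equivalent to $(T)$ in strong mixing environments [Gue20, Conjecture 1.7]. Our objective is to prove this conjecture.

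We write $|\cdot|$ for the $\ell_1$-norm and $B(x,R)$ for its lattice balls. Fix $d\ge2$ and $\kappa\in(0,1/(4d))$. An environment $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $\omega_x=(\omega(x,e))_{|e|=1}$ with entries at least $2\kappa$. Its law $\mathbb P$ is translation invariant. The *quenched law* $P_{x,\omega}$ is that of the Markov chain started at $x$ with these transitions. The *annealed law* is $P_x=\mathbb P\otimes P_{x,\omega}$.

**Definition 1.1** ([Guo14, GVV22]). Let $r\ge1$ be an integer and $C_0,g>0$. An $r$-Markov field $\mathbb P$ satisfies $\mathbf{(SMG)}_{C_0,g}$ if
$$\frac{d\mathbb P[(\omega_x)_{x\in\Delta}\in\cdot\mid\eta]}{d\mathbb P[(\omega_x)_{x\in\Delta}\in\cdot\mid\eta']}\le e^{I(\Delta,A)},\qquad I(\Delta,A):=C_0\sum_{x\in\Delta,\,x'\in A}e^{-g|x-x'|}.$$
This is required for all finite $\Delta\subset V$ with $\operatorname{dist}(\Delta,V^c)\ge r$, all $A\subset V^c$, and almost all configurations $\eta,\eta'$ on $V^c$ that agree off $A$.

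For $\ell\in\mathbb S^{d-1}$, let $T^\ell_L$ and $\widetilde T^\ell_L$ be the first times at which $X_n\cdot\ell\ge L$ and $X_n\cdot\ell\le L$, respectively.

**Definition 1.2.** Let $\gamma\in(0,1]$. Condition $(T^\gamma)|\ell$ holds if, for all $\ell'$ in a neighborhood of $\ell$ and all $b>0$,
$$\limsup_{L\to\infty}L^{-\gamma}\ln P_0\big[\widetilde T^{\ell'}_{-bL}<T^{\ell'}_L\big]<0 .$$
Condition $(T)|\ell$ is $(T^1)|\ell$. Condition $(T')|\ell$ means $(T^\gamma)|\ell$ for all $\gamma<1$. Condition $(P^*_J)|\ell$ asks that the same probabilities be $o(L^{-J})$.

Theorem 1.1 of [GVV22] states that, under $\mathbf{(SMG)}_{C_0,g}$, the conditions $(T')|\ell$, $(T^\gamma)|\ell$ with $\gamma\in(0,1)$, $(P^*_J)|\ell$ with $J>9d$, and the effective criterion $(EC)|\ell$ of that paper are equivalent. We extend this list at both ends.

**Theorem 1.1.** *Let $d\ge2$, $C_0,g>0$ and $\ell\in\mathbb S^{d-1}$. Under $\mathbf{(SMG)}_{C_0,g}$ the following are equivalent.*

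1. *$\lim_{L\to\infty}P_0[\widetilde T^{\ell'}_{-L}<\infty]=0$ for all $\ell'$ in a neighborhood of $\ell$.*
2. *$P_0[X_n\cdot\ell'\to\infty]=1$ for all $\ell'$ in a neighborhood of $\ell$.*
3. *$(T')|\ell$ holds.*
4. *$(T)|\ell$ holds.*

In particular, a deterministic velocity $v$ with $v\cdot\ell>0$ forces $(T)|\ell$. The invariance principle of [GVV22] also loses its polynomial hypothesis.

**Theorem 1.2.** *Assume $\mathbf{(SMG)}_{C_0,g}$ with $g>2\ln(1/\kappa)$, and assume statement 1 above. Then there is a deterministic $v$ with $v\cdot\ell>0$ such that, under $P_0$, the process $n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)$ converges in law to a non-degenerate Brownian motion.*

**Remark 1.1.** Our proof of $1\Rightarrow4$ uses none of the ballisticity results quoted above. It needs only stationarity, uniform ellipticity and inequality (2.1) below. Unlike [OAI26] in the i.i.d. case, we do not treat transience in a single direction.

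Section 2 collects the basic tools. Section 3 studies two walks in one environment. Section 4 bounds all inverse moments of a quenched crossing probability, and Section 5 deduces the theorems. One lemma is proved in the appendix.

*Overview of the proofs.* Let $Q_n$ be the quenched probability of reaching height $n$ inside a fixed cone.

1. Two walks in one environment separate on the scale of the annealed transversal fluctuations (Proposition 3.1). The walks can interact without meeting, and we bound this interaction by the energy of a harmonic function (Lemma 3.2).
2. It follows that $k$ walks can be steered apart. For large $k$, it is very unlikely that the environment blocks all of them. This raises by a fixed amount the order of the inverse moments that we control. Iterating gives $\mathbb E[Q_n^{-K}]=n^{o(1)}$ for every $K$ (Theorem 4.1).
3. A ratio of backward and forward crossing probabilities is submultiplicative over slabs. Step 2 starts a doubling recursion for it, which yields $(T)$.

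Several ingredients appear for i.i.d. environments in [OAI26]: the reduction to the lower tail of a crossing probability, a small inverse moment obtained by restarting at stopping levels, the use of separated endpoints, and the distinction between Gaussian and non-Gaussian scales. That proof concludes with an entropy argument for stationary profiles, whose place is taken here by step 2. Forced steps followed by a cone come from [CZ04]. Comparisons of shared and independent environments are used in [BZ08, RS09]. Step 3 is in the spirit of [Sz02, GR20].

## 2 Preliminaries

Until the final paragraphs of Section 5 we assume statement 1 of Theorem 1.1. Constants $c,C>0$ may change from line to line. Bounds on conditional probabilities hold almost surely.

### 2.1 Mixing estimates and cones

Let $\operatorname{dist}(A,A')\ge r$, and let $f,f'\ge0$ depend on the sites of $A$ and $A'$, respectively. Then
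$$e^{-I(A,A')}\,\mathbb E f\,\mathbb E f'\le\mathbb E[ff']\le e^{I(A,A')}\,\mathbb E f\,\mathbb E f'.\tag{2.1}$$
For finite sets, apply Definition 1.1 with $\Delta=A$ and with $V$ a large ball minus $A'$, allowing the boundary conditions to differ everywhere. Integrate over one of them and let the ball grow. Infinite sets follow by approximation.

After a signed permutation of the axes, $\ell_1=|\ell|_\infty$. Define the *height* $\mathsf H(x)=x\cdot\ell/\ell_1$, so that $\mathsf H(e_1)=1$ and $|\mathsf H(x)|\le|x|$. For real $h$ put
$$\mathbb L_h=\{x\in\mathbb Z^d:h\le \mathsf H(x)<h+1\},\quad T_h=\inf\{t:\mathsf H(X_t)\ge h\},\quad \mathfrak F_h=\sigma(\omega_x:\mathsf H(x)<h).$$
A *record* is a position strictly higher than all earlier ones. The walk leaves every slab by ellipticity, and its height is bounded below. Hence $T_h<\infty$ almost surely.

Apply the hypothesis in the directions $\ell\pm\varepsilon e_i$. It gives $\Lambda\ge2$ such that $\sup_n(|X_n|-\Lambda\mathsf H(X_n))<\infty$ almost surely. Set
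$$\mathcal C=\{x:|x|\le\Lambda\mathsf H(x)\},$$
so that $e_1\in\mathcal C$ and $\mathcal C+\mathcal C\subset\mathcal C$. Let $\mathcal D_h$ be the event that the walk stays in $X_0+\mathcal C$ up to $T_h$, and let $\mathcal D=\bigcap_h\mathcal D_h$. Prefixing enough steps $e_1$ to the walk shows that $p:=P_0[\mathcal D]>0$. Write
$$\widehat P=P_0[\,\cdot\mid\mathcal D],\qquad q(x)=P_{x,\omega}[\mathcal D],\qquad Q_n(x)=P_{x,\omega}[\mathcal D_{\mathsf H(x)+n}],\qquad Q_n=Q_n(0).$$

Suppose that $\mathsf H(x_i)\ge h$ for $i\le k$ and that $G\ge r$. Let $f\ge0$ depend only on the sites of $\bigcup_i(x_i+Ge_1+\mathcal C)$. Summing over the cones in (2.1) gives
$$e^{-k\epsilon_G}\,\mathbb Ef\le\mathbb E[f\mid\mathfrak F_h]\le e^{k\epsilon_G}\,\mathbb Ef,\qquad\epsilon_G=Ce^{-gG/2}.\tag{2.2}$$

For a tuple $\mathbf x$, let $P_{\mathbf x,\omega}$ be the law of independent walks in the same $\omega$, and let $P_{\mathbf x}$ be its annealed version. The events $\mathcal D_h$ and $\mathcal D$ then refer to all the walks.

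Let $\mathcal G_h$ be generated by $\mathfrak F_h$ and the paths up to their times $T_h$. The quenched probabilities of these paths are $\mathfrak F_h$-measurable. So the law of $\omega$ given $\mathcal G_h$ is $\mathbb P[\cdot\mid\mathfrak F_h]$. Thus (2.2) applies at stopping levels, and also after any finite path that ends at a record.

### 2.2 Approximate renewal structure

A *cone time* is a time $S$ such that $X_S$ is a record and $X_t\in X_S+\mathcal C$ for all $t\ge S$.

**Lemma 2.1.** *For every $\varepsilon>0$ there is $N$ with the following property. For every starting point $x$ and every $h>\mathsf H(x)-1$, there is a cone time $S\ge T_h$, defined on an enlarged space, such that given $\mathcal G_h$:*

- *$\mathsf H(X_S)\le h+N$ with probability at least $1-\varepsilon$;*
- *the law of $X_{S+\cdot}-X_S$ is within $\varepsilon$ of $\widehat P$ in total variation.*

*Moreover, for fixed $N'$, the diameter of the path between $T_h$ and $T_{h+N'}$ is tight, uniformly in $x$ and $h$.*

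*Proof.* Mark each step from a site $v$ to $v+e_1$ with probability $\kappa/\omega(v,e_1)$. An attempt consists of $G$ marked steps, after which the walk must stay forever in the cone at the point reached. Start the first attempt at $T_h$. After a failure, start the next one at the first level in $h+\mathbb N$ above all heights seen so far.

By (2.2), given the past, an attempt succeeds with a continuation in a set $\Gamma$ with probability $\kappa^Gp\widehat P[\Gamma]$, up to a factor $e^{\pm\epsilon_G}$. For large $G$, the first success therefore gives the second property.

The number of attempts has a geometric tail. An attempt fails after climbing more than $G+n$ with conditional probability at most $CP_0[\mathcal D_n\setminus\mathcal D]$, which tends to $0$ as $n\to\infty$. This gives the first property.

For tightness, apply the first property at level $h-N$. With probability at least $1-\varepsilon$, the path in question lies in a cone of bounded height. Levels $h<\mathsf H(x)+N$ are covered by translation invariance. $\square$

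We use the lemma mostly in the following form.

**(R)** Let $\phi_j$ be linear forms with norms tending to $0$, and let the levels $h_j$ and lengths $s_j\ge0$ be arbitrary. Consider the final value, the supremum and the infimum of
$$s\mapsto\phi_j(X_{T_{h_j+s}}-X_{T_{h_j}}),\qquad0\le s\le s_j.$$
They are asymptotically independent of $\mathcal G_{h_j}$. They have asymptotically the same law as the corresponding variables for $s\mapsto\phi_j(X_{T_s})$, under either $\widehat P$ or $P_0$.

Precisely, the conditional expectation of a bounded Lipschitz function differs by $o(1)$ in $L^1$ from the corresponding expectation. Indeed, deleting the path before $S$ and moving the final level by at most $N$ changes these variables by $o(1)$ in probability.

### 2.3 Guided walks

Put $y(x)=x\cdot e_2$ and $\phi_b=y-b\mathsf H$, and define
$$\|X\|_{n,b}=\sup_{0\le s\le n}\big|\phi_b(X_{T_{\mathsf H(X_0)+s}}-X_0)\big|.$$
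A tuple is *$D$-separated* if its $y$-coordinates differ pairwise by at least $D$. A single point is always separated.

Fix integers $k,n\ge1$, a slope $b$, and a width $w\in[(r+1)|b|,\infty]$. Let
$$m(x)=P_{x,\omega}[\mathcal D,\ \|X\|_{n,b}\le w].$$
For $k$ walks started in $\mathbb L_h$, let $\mathcal E_{s,N}$ be the event that $\mathcal D_{h+s}$ holds and that each walk satisfies $|\phi_b(X_{T_{h+i}}-X_0)|\le2wN$ for $i=0,\dots,s$.

**Lemma 2.2.** *Let $\eta\in(0,1)$. Suppose that, for all integers $h$ and all $D$-separated $\mathbf x\in\mathbb L_h^k$,*
$$\mathbb P\Big[\prod_i m(x_i+re_1)<\eta^k\,\Big|\,\mathfrak F_h\Big]\le\theta.\tag{2.3}$$
*Then, for integers $N\ge j\ge1$ and $s\le jn$, and for all $(D+6wN)$-separated $\mathbf x\in\mathbb L_h^k$,*
$$\mathbb P\Big[P_{\mathbf x,\omega}[\mathcal E_{s,N}]<\tfrac12(\eta\kappa^{r+1})^{kN}\,\Big|\,\mathfrak F_h\Big]\le2\binom N{j-1}\theta^{N-j+1}.$$

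*Proof.* Given $\omega$, we sample $k$ paths in $N$ rounds. A round begins with $r$ steps $e_1$, which lead to points $x_i'$ in a common layer $\mathbb L_{h'}$.

For $0\le t\le n$, let $m_i(t)$ be the quenched probability, from $x_i'$, that $\mathcal D_{h'+t}$ holds and that the $\phi_b$-displacement at the levels $h',\dots,h'+t$ is at most $w$ in absolute value. This probability is $\mathfrak F_{h'+t}$-measurable and at least $m(x_i')$, and $m_i(0)=1$.

The round *fails* if $\prod_im_i(t)<\eta^k$ for some $t\le n$. Let $\sigma$ be the first such $t$, and put $\sigma=n$ if there is none. Sample each path conditionally on the event defining $m_i(\sigma-1)$, and append one step $e_1$.

The round ends at level $h'+\sigma$ and has used only the environment below that level. It changes $\phi_b$ by at most $2w$ at integer levels. All gaps in $y$ therefore change by at most $4wN+2|b|\le6wN$ in total. So each round fails with conditional probability at most $\theta$.

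Consequently, fewer than $j$ rounds succeed with conditional probability at most $\binom N{j-1}\theta^{N-j+1}$. If $j$ rounds succeed, the sampled paths realize $\mathcal E_{s,N}$.

Given $\omega$, distinct outcomes define disjoint events for the walks. The sampling probability of each outcome is at most $(\eta\kappa^{r+1})^{-kN}$ times its quenched probability. Markov's inequality completes the proof. $\square$

**Corollary 2.1.**

(a) *There is $\alpha\in(0,1]$ with $\mathbb E[q(0)^{-\alpha}]<\infty$. In particular, $p_2:=\inf_{x,x'}\mathbb E[q(x)q(x')]>0$.*

(b) *If $P_0[\|X\|_{n,b}>w]\le\pi$ with $\pi\in(0,1)$, then (2.3) holds for $k=1$ with $\eta=\sqrt\pi/2$ and $\theta=C\pi^{\alpha/2}$.*

(c) *There is $C_1\ge1$, and for each $k$ there are $D_k,\pi_k>0$, with the following property. Suppose that $P_0[\|X\|_{n,b}>w]\le\pi_k$. Then, for $N,j\ge1$, $s\le jn$ and $(D_k+6wN)$-separated $\mathbf x\in\mathbb L_h^k$,*
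$$\mathbb P\big[P_{\mathbf x,\omega}[\mathcal E_{s,N}]<e^{-C_1kN}\,\big|\,\mathfrak F_h\big]\le2^{N+1}e^{-k(N-j)}.$$

It is essential that $C_1$ does not depend on $k$.

*Proof.* (a) Take $k=j=1$, $w=\infty$ and $\eta=p/2$. We have $\mathbb P[q(0)\ge p/2]\ge p/2$, so (2.2) gives (2.3) with some $\theta<1$. Letting $s=n\to\infty$ yields
$$\mathbb P\big[q(0)<\tfrac12(\eta\kappa^{r+1})^N\big]\le2\theta^N.$$

(b) We have $\mathbb E[q(x)-m(x)]\le\pi$. By (a) and Markov's inequality, $m(x)\ge q(x)/2\ge\sqrt\pi/2$ outside an event of probability $C\pi^{\alpha/2}$. Now use (2.2).

(c) The function $q$ is an $L^1$-limit of local functions. By (2.1), for $D$-separated tuples the variables $q(x_i+re_1)$ become independent as $D\to\infty$. The left side of (2.3) is thus at most
$$e^{k\epsilon_r}\Big(\big((2\eta)^\alpha\,\mathbb E[q(0)^{-\alpha}]\big)^k+o_D(1)+Ck\pi_k^{\alpha/2}\Big).$$
Choose $\eta$ independently of $k$, and then $D_k$ and $\pi_k$, so that this is at most $e^{-k}$. Apply Lemma 2.2. The case $N<j$ is trivial. $\square$

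### 2.4 Travel costs

Define
$$\mathsf a_V(x,x')=-\ln P_{x,\omega}[X\text{ hits }x'\text{ before leaving }V].$$
The next lemma is proved in Appendix A, using only the results above.

**Lemma 2.3.** *Let $\varepsilon>0$.*

(a) *For every $K$ and all large $n$, $\ \mathbb P[Q_n<e^{-\varepsilon n}]\le e^{-Kn}$.*

(b) *There is an integer $A\ge r$ such that, for every $K$, all large $R$ and all $|x-x'|=R$, the ball $V=B(x,AR)$ satisfies*
$$\mathbb P\Big[\min_{v\in V}\big(\mathsf a_V(x,v)+\mathsf a_V(x',v)\big)>\varepsilon R\Big]\le e^{-KR}.$$

## 3 Transversal fluctuations of two walks in a mixing environment

### 3.1 The fluctuation scale

From now on $z$ denotes a large power of $2$. Let $n(z)$ be the largest integer $n$ such that $P_0[\|X\|_{n,b}\le z]\ge1/2$ for some $b$. Let $b(z)$ be such a slope.

This integer is finite. The step sequences $(e_1)$ and $(e_2,e_1,e_1)$ lead from a record to a record, and one of them changes $\phi_b$ by at least $1/4$. Repeating that one $9z$ times violates the bound $z$. By ellipticity, this happens before $T_n$ with probability tending to $1$, uniformly in $b$.

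Clearly $n(z)\uparrow\infty$. By Lemma 2.1, $|X_{T_n}|\le\Lambda n+C$ with probability larger than $1/2$. Hence $|b(z)|\le C(1+z/n(z))=o(z)$, and (R) applies to the forms $\phi_{b(z)}/z$.

**Lemma 3.1.** *For $\delta,t\in(0,1)$,*
$$\limsup_{z\to\infty}P_0\big[\|X\|_{tn(z),b(z)}>\delta z\big]\le Ct/\delta^2.$$
*In particular, $n(2z)\le Cn(z)$ for large $z$.*

*Proof.* We may assume that $t/\delta^2$ is small. Write $n=n(z)$, $\phi=\phi_{b(z)}$ and $N=\lfloor1/(2t)\rfloor$, and take any $s=s(z)\le2tn$.

Truncate the increments $\phi(X_{T_{is}}-X_{T_{(i-1)s}})/z$, $i\le N$, to $[-2,2]$. By (R), along subsequences they converge to i.i.d. variables $\xi_i$. With probability at least $1/2$, all partial sums of the $\xi_i$ lie in $[-1,1]$.

The symmetrized partial sums then stay in $[-2,2]$ with probability at least $1/4$. Optional stopping at their exit from this interval gives $2\operatorname{Var}(\xi_1)N/4\le36$. Chebyshev's inequality now gives $N|E\xi_1|\le C$, so $E\xi_1^2\le Ct$. Therefore
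$$\sup_{s\le2tn}P_0[|\phi(X_{T_s})|>\delta z/4]\le Ct/\delta^2+o(1).\tag{3.1}$$

Suppose that a record with $|\phi|>\delta z$ occurs by time $T_{tn}$, and stop at the first one. By (2.2) and (3.1), with conditional probability at least $c$, the walk then takes $r$ steps $e_1$, stays in its cone, and has a further displacement of at most $\delta z/4$ at time $T_{2tn}$. In that case $|\phi(X_{T_{2tn}})|>\delta z/2$. A second use of (3.1) proves the bound. The last assertion follows with $\delta=1/2$. $\square$

### 3.2 A decoupling estimate

**Lemma 3.2.** *Let $\varepsilon>0$ and $x,x'\in\mathbb L_h$. Suppose that, for some set $F$,*
$$P_x[X_{T_{h+2n}}\notin F]+P_{x'}[X_{T_{h+2n}}\in F]\le\varepsilon.$$
*Stop two walks at their times $T_{h+n}$. Their joint laws under $P_{(x,x')}$ and under $P_x\otimes P_{x'}$ differ in total variation by at most $C\sqrt\varepsilon+o(1)$ as $n\to\infty$, uniformly in $h,x,x',F$.*

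*Proof.* Write $T=T_{h+2n}$ and $u(v)=P_{v,\omega}[X_T\in F]$. Define the energy
$$\mathcal V(V)=\sum_{x_0\in\{x,x'\}}E_{x_0,\omega}\sum_{t<T}\mathbf 1_{\{X_t\in V\}}\big(u(X_{t+1})-u(X_t)\big)^2.$$
Since $u(X_{t\wedge T})$ is a martingale with final value $0$ or $1$, we have $\mathbb E\mathcal V(\mathbb Z^d)\le\varepsilon$.

Let $V$ lie below level $h+2n$, and suppose that one of the walks is at $v\in V$ at a stopping time before $T$. Its expected later contribution to $\mathcal V(V)$ is at least
$$e^{-\mathsf a_V(v,v'')}\big(u(v)-u(v'')\big)^2\qquad\text{for every }v''\in V.\tag{3.2}$$
This follows by stopping the martingale when the walk hits $v''$ or leaves $V$.

Take $A$ from Lemma 2.3(b), applied with $g/2$ in place of $\varepsilon$. Let $v,v'$ lie below level $h+n$, with $1\le R=|v-v'|\le n/(3A)$. Put $U=B(v,2AR)$ and $U'=B(v,2AR+1)$. Let $\pi(v,v')$ be the quenched probability that the stopped walks visit $v$ and $v'$, respectively, multiplied by $\mathbf 1_{\{u(v)-u(v')\ge1/3\}}$. We claim that
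$$\mathbb E\,\pi(v,v')\le Ce^{gR/2}\,\mathbb E\mathcal V(U').\tag{3.3}$$

Let $\mathcal B$ be the exceptional event of Lemma 2.3(b) for $v,v'$. Outside $\mathcal B$, both sites reach a common site at cost at most $gR/2$. If $\pi(v,v')>0$, the value of $u$ there differs by at least $1/6$ from $u(v)$ or from $u(v')$. So (3.2) gives $\pi(v,v')\le36e^{gR/2}\mathcal V(U')$ outside $\mathcal B$.

To treat $\mathcal B$, let $\mathsf p$ be the quenched probability that the first walk hits $U$ before $T$. Let $\mathsf o$ be the oscillation of $u$ on $U'$. By ellipticity and (3.2),
$$\pi(v,v')\le9\,\mathsf p\,\mathsf o^2\le e^{CR}\mathcal V(U').\tag{3.4}$$
This already proves (3.3) for bounded $R$.

Replace the environment in $U$ by that of the simple random walk, and let $u^*,\mathsf o^*$ be the resulting objects. We show that
$$e^{-CR}\mathsf o^*\le\mathsf o\le e^{CR}\mathsf o^*.\tag{3.5}$$
Let $\mathsf G$ be the Green function in $\omega$ of the walk killed at $T$. Then
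$$u-u^*=\sum_{w\in U}\mathsf G(\cdot,w)f(w),\qquad f(w)=\sum_e\omega(w,e)\big(u^*(w+e)-u^*(w)\big),$$
and $|f|\le\mathsf o^*$. For $w\in U$ and $w'\in U'$,
$$0\le\mathsf G(w,w)-\mathsf G(w',w)=\frac{P_{w',\omega}[\text{no visit to }w\text{ before }T]}{P_{w,\omega}[\text{no return to }w\text{ before }T]}\le\kappa^{-|w-w'|}.$$
This gives the upper bound in (3.5). Exchanging the two environments gives the lower bound.

The variables $\mathsf p$ and $\mathsf o^*$ depend only on sites outside $U$, while $\mathcal B$ depends on $B(v,AR)$. By (2.1), (3.4) and (3.5),
$$\mathbb E[\pi(v,v');\mathcal B]\le e^{CR}\,\mathbb P[\mathcal B]\,\mathbb E[\mathsf p\,(\mathsf o^*)^2]\le e^{C'R}\,\mathbb P[\mathcal B]\,\mathbb E\mathcal V(U').$$
Lemma 2.3(b) with $K=C'$ completes the proof of (3.3).

Summing (3.3) over the pairs $v,v'$ considered above gives
$$\sum_{v,v'} e^{-g|v-v'|}\,\mathbb E\,\pi(v,v')\le C\varepsilon\sum_RR^{2d}e^{-gR/2}\le C\varepsilon.$$
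By Doob's inequality, outside an event of probability $3\varepsilon$, we have $u\ge2/3$ along the first walk and $u\le1/3$ along the second.

Let $\Gamma,\Gamma'$ be the sets of sites visited before $T_{h+n}$. Pairs at distance larger than $n/(3A)$ contribute at most $Ce^{-cn}|\Gamma|$ to $I(\Gamma,\Gamma')$. This tends to $0$ in probability by Lemma 2.1. Thus
$$P_{(x,x')}[I(\Gamma,\Gamma')>\sqrt\varepsilon]\le C\sqrt\varepsilon+o(1).$$
We may assume $\varepsilon$ small, so that $I(\Gamma,\Gamma')\le\sqrt\varepsilon$ forces $\operatorname{dist}(\Gamma,\Gamma')\ge r$. By (2.1), each such pair of paths has $P_{(x,x')}$-probability at most $e^{\sqrt\varepsilon}$ times its product probability. The lemma follows. $\square$

### 3.3 The time needed to separate

The *separation* of two walks at level $s$ is $|y(X_{T_s})-y(X'_{T_s})|$. For walks started in $\mathbb L_h$, $h\in\mathbb Z$, let $\sigma_z$ be the least integer $i\ge0$ for which the separation at level $h+i$ is at least $z$. Put
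$$\Theta(z)=\sup_h\ \sup_{x,x'\in\mathbb L_h}\operatorname{ess\,sup}E_{(x,x')}[\sigma_z\mid\mathfrak F_h].$$

We call a bound *uniform* if it holds given $\mathfrak F_h$ for all $h$ and all admissible starting pairs. A uniform bound can be applied again at any stopping level. For instance, if $\sigma_z\le N$ with probability at least $c$ uniformly, then $\Theta(z)\le N/c$. By ellipticity, $\Theta(z)<\infty$.

**Proposition 3.1.** *For all large $z$, $\Theta(z)\le Cn(z)$.*

*Proof.* Suppose not. Then there is a sequence of values of $z$ along which $\Theta(z)/n(z)$ tends to infinity and is at least its value at every smaller scale. All limits below are taken along this sequence or a subsequence. Write $n=n(z)$, $b=b(z)$ and $\phi=\phi_b$.

*Case 1: there are $\delta,\varepsilon\in(0,1)$ and arbitrarily small $t$ with $\limsup_zP_0[\|X\|_{tn,b}>\delta z]>\varepsilon t$.*

By (R), along a subsequence and for one fixed sign,
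$$P_0\big[\mathcal D,\ \pm\phi(X_{T_s})>\delta z/2\text{ for some }s\le tn\big]\ge p\varepsilon t/4.$$
Start two walks in $\mathbb L_h$, and call first the one with the larger value of $\pm y$. Ask it to take $r$ steps $e_1$, to make this deviation inside its cone, and then to take one more step $e_1$. It is then at its first visit to an integer level below $h+2tn$. By (2.2), this has probability at least $c\varepsilon t$ given $\mathfrak F_h$.

For the second walk, use Lemma 2.2 with $k=j=1$, $N=\lceil4/\alpha\rceil$, width $\delta z/(16N)$ and round length $\lceil2tn\rceil$. Lemma 3.1 and Corollary 2.1(b) give $\theta\le C_\delta t^{\alpha/2}$. So, outside an event of conditional probability $C_\delta t^2$, the second walk has quenched probability at least $c_{\delta,t}>0$ of keeping its $\phi$-displacement within $\delta z/8$ at all those levels.

Fix $t$ so small that $c\varepsilon t>2C_\delta t^2$. The walks are independent given $\omega$. Hence, with uniformly positive probability, the separation increases by $\delta z/4$ within $2tn$ levels. Repeating this $\lceil4/\delta\rceil$ times gives $\Theta(z)\le Cn$, a contradiction.

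*Case 2: for every $\delta>0$, $\limsup_zP_0[\|X\|_{tn,b}>\delta z]=o(t)$ as $t\downarrow0$.*

Put $W_z(t)=\phi(X_{T_{tn}})/z$. By (R) and a union bound over short intervals, these processes are tight with continuous limits. By (R) again, the limits have stationary independent increments. Pass to a subsequence on which $W_z$ converges to a Brownian motion with drift $\mathfrak b$ and variance $\varsigma^2$.

We have $\varsigma>0$. Otherwise the slope $b'=b+\mathfrak bz/n$ would give $P_0[\|X\|_{2n,b'}\le z]\to1$, contrary to the definition of $n$.

Fix a large power of two $B$. The constants $c,C$ below do not depend on $B$. At time $t=4/(\varsigma B)^2$, the limit gives mass at most $(2\pi)^{-1/2}<1/2$ to each interval of length $2/B$. Changing the slope to $b(z/B)$ shifts $W_z(t)$ by a constant plus $o(1)$. Hence, for large $z$,
$$n(z/B)\le Cn/B^2.\tag{3.6}$$

Next, let $x,x'\in\mathbb L_h$ with $y(x)-y(x')\ge z/(4B)$. Apply Lemma 3.2 with $\lfloor tn\rfloor$ in place of $n$ and with $F=\{\phi>(\phi(x)+\phi(x'))/2\}$. The error is as small as we wish if $t=t(B)$ is small and $z$ is large.

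Consider the event that both walks stay in their cones for $\lfloor tn\rfloor$ levels, and that their separation has then increased by $\varsigma\sqrt t\,z$. For independent annealed walks its probability is at least $p^2/5$, by (R). Under $P_{(x,x')}$ it is therefore at least $p^2/10$. Prefixing $r$ steps $e_1$ and using (2.2) gives a uniform positive lower bound.

A bounded number of consecutive successes brings the separation to $z$. Thus there is an integer $M=M(B)$ such that, for large $z$ and all starting pairs,
$$P_{(x,x')}\big[\text{the separation is in }[\tfrac z{4B},z)\text{ at all levels }h,\dots,h+Mn\big]\le\frac{p_2}{8B}.\tag{3.7}$$

Now take any sequence of pairs with $z/B\le y(x)-y(x')<z$, and condition on $\mathcal D$. The two rescaled transversal processes are jointly tight. For $t>0$, the events $\mathcal D$ and $\mathcal D_{h+tn}\in\mathcal G_{h+tn}$ differ by probability $o(1)$. By (R), in any joint limit both processes are Brownian motions with drift $\mathfrak b$ in their joint filtration.

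Every limit $Z$ of $(y(X_{T_{h+tn}})-y(X'_{T_{h+tn}}))/z$ is therefore a continuous martingale with $Z_0\ge1/B$. Stop it at time $M$ or on leaving $(1/(2B),2)$. Optional stopping shows that, with probability at least $1/(4B)$,
$$\max_{[0,M]}Z>\tfrac32\qquad\text{or}\qquad\min_{[0,M]}Z>\tfrac1{3B}.$$
This is an open event. Subtracting (3.7), we obtain
$$\liminf_zP_{(x,x')}[\mathcal D,\ \sigma_z\le Mn]\ge\frac{p_2}{8B}.$$

The pairs were arbitrary. By (2.2), a separation of at least $z/B$ thus reaches $z$ within $Mn+r$ levels with probability at least $c/B$, uniformly. Alternating such trials with waits for separation $z/B$ gives
$$\Theta(z)\le CB\big(\Theta(z/B)+Mn+r\big).$$
By the choice of the sequence and (3.6), $\Theta(z/B)\le C\Theta(z)/B^2$. For $B$ large enough this gives $\Theta(z)\le C_Bn$, again a contradiction. $\square$

**Corollary 3.1.** *For each large $z$ there is an integer $m_1\in[n(z),Cn(z)]$ such that*
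$$P_{(0,0)}\big[\mathcal D_{m_1},\ |y(X_{T_{m_1}})-y(X'_{T_{m_1}})|\ge z/2\big]\ge c.$$

*Proof.* Write $n=n(z)$. Let $\sigma\ge n$ be the first integer level at which the separation is at least $z$. By Proposition 3.1 and Markov's inequality, $P_{(0,0)}[\mathcal D_\sigma,\ \sigma\le Cn]\ge p_2/2$.

Use Lemma 3.1 to fix $t$ with $P_0[\|X\|_{tn,b(z)}>z/8]\le p_2/4$. For some deterministic $m_1$, the event $\mathcal D_\sigma\cap\{r\le m_1-\sigma\le tn\}$ has probability at least $c$. From level $\sigma$, ask both walks to take $r$ steps $e_1$ and then to stay in their cones with $\|X\|_{tn,b(z)}\le z/8$. By (2.2), this has conditional probability at least $c$. $\square$

## 4 Inverse moments of the crossing probability

The main result of this section is the following.

**Theorem 4.1.** *For every $K>0$, $\mathbb E[Q_n^{-K}]=n^{o(1)}$ as $n\to\infty$.*

### 4.1 Steering several walks apart

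**Lemma 4.1.** *For each $k\ge2$ there are $a\in(0,1]$, $\beta\ge1$ and $C_k$ with the following property. For each large $z$ there are an integer $m\in[n(z),C_kn(z)]$ and numbers $\zeta_1,\dots,\zeta_{k-1}\ge z/4$ such that, for all integers $h$ and all $\mathbf x\in\mathbb L_h^k$,*
$$\mathbb E\Big[\big(E_{\mathbf x,\omega}[e^{\beta k\Delta};\mathcal D_{h+m}]\big)^{-a/k}\,\Big|\,\mathfrak F_h\Big]\le e^{-a}.\tag{4.1}$$
*Here, with $y_{(1)}\le\dots\le y_{(k)}$ the ordered $y$-coordinates of a tuple,*
$$S(\mathbf x)=\min_{i<k}\frac{y_{(i+1)}-y_{(i)}}{\zeta_i},\qquad\Delta=\min\{S(\mathbf X_{T_{h+m}})-S(\mathbf x),\,1\}.$$

*Proof.* Take $m_1$ from Corollary 3.1. For a path from $0$ stopped at $T_{m_1}$, put $Y=y(X_{T_{m_1}})-b(z)m_1$. Let $J$ be the least positive integer with
$$P_{0,\omega}[\mathcal D_{m_1},\ |Y|\le Jz]\ge e^{-J}.$$
Apply Corollary 2.1(c) with one walk, width $z$, and round length a small multiple of $n(z)$, as allowed by Lemma 3.1. It shows that $J$ has an exponential tail, uniformly in $z$.

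Given $\omega$, sample a path $\gamma^0$ conditioned on the displayed event. Independently, sample an unconditioned path $\gamma^1$. Put
$$\Xi=\big(Y(\gamma^1)-Y(\gamma^0)\big)\mathbf 1_{\{\gamma^1\in\mathcal D_{m_1}\}}.$$
By Corollary 3.1 and the triangle inequality, $|\Xi|\ge z/4$ with annealed probability at least $c$. Reversing the sign of $y$ if necessary, assume that $\Xi\ge z/4$ with probability at least $c_0>0$.

Split this event according to quantiles of $\Xi$, breaking ties with an independent uniform variable. We obtain disjoint subevents $A_1,\dots,A_k$ and numbers $\zeta_i\ge z/4$ such that
$$P[A_i]=ic_0/k^2,\qquad\Xi\le\zeta_i\text{ on }A_i,\qquad\Xi\ge\zeta_i\text{ on }A_{i+1}.$$

Label the walks in increasing order of their initial $y$-coordinates, and guide them in stages of height $G+m_1+2$. In one stage, walk $i$ does the following.

- It takes $G$ steps $e_1$.
- It samples the above objects, translated to its position. It follows $\gamma^1$ on $A_i$ and $\gamma^0$ otherwise.
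- It takes at most two steps $e_1$ to reach the common final layer.

The sampled path stays in its cone. Its density with respect to the quenched law is at most $(e^J+1)\kappa^{-G-2}$.

In one stage, the gap between walks $i+1$ and $i$, divided by $\zeta_i$, increases by at least
$$\xi_i=\frac{Y(\gamma^0_{i+1})-Y(\gamma^0_i)}{\zeta_i}+\mathbf 1_{A_{i+1}}-\mathbf 1_{A_i},$$
where each term refers to the sample of the corresponding walk. By (2.2), for $G$ large depending on $k$, the conditional mean of $\xi_i$ given the past is at least $c_0/(2k^2)$. Its conditional tails are uniformly exponential. Hence there are $\lambda\in(0,1)$ and $c'>0$ such that $e^{-2\lambda\xi_i}$ has conditional mean at most $e^{-c'}$.

Run $M$ stages and put $m=M(G+m_1+2)$. Write $\mathbf E$ for the expectation over the environment and the samples, given $\mathfrak F_h$. The final value of $S$ is at least the minimum of the labelled normalized gaps. So, for $M$ large,
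$$\mathbf E\,e^{-2\lambda\Delta}\le e^{-2\lambda}+ke^{-c'M}\le e^{-\lambda}.$$

Let $\Pi$ be the product of the $kM$ density bounds. Since $\ln\Pi$ has a uniform exponential tail, we can choose $a\le\lambda/4$ with $\mathbf E\,\Pi^{2a/k}\le e^{\lambda/2}$. Set $\beta=\lambda/a$.

The quenched expectation in (4.1) is at least the average of $e^{\beta k\Delta}/\Pi$ over the samples. By the Jensen and Cauchy–Schwarz inequalities, the left side of (4.1) is at most
$$\mathbf E[e^{-\lambda\Delta}\Pi^{a/k}]\le e^{-\lambda/4}\le e^{-a}.\qquad\square$$

### 4.2 A bootstrap for the loss of mass

Levels in this subsection are nonnegative integers. Let $\mu_s$ be the law of $X_{T_s}$ under $P_{0,\omega}[\cdot\mid\mathcal D_s]$. Both $Q_s$ and $\mu_s$ are $\mathfrak F_s$-measurable. Define the *loss*
$$\mathcal L(s,s')=\ln(Q_s/Q_{s'}),\qquad Q_\infty=q(0).$$
It is additive, and $0\le\mathcal L(s,s+1)\le\ln(1/\kappa)$. Since cones are nested, every $f\ge0$ satisfies
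$$\int f\,d\mu_{s'}^{\otimes k}\ge e^{k\mathcal L(s,s')}\int E_{\mathbf x,\omega}[f(\mathbf X_{T_{s'}});\mathcal D_{s'}]\,\mu_s^{\otimes k}(d\mathbf x).\tag{4.2}$$

**Lemma 4.2.** *The following bounds hold uniformly in $h$.*

(a) *For $\theta>0$, $\ \mathbb P[\mathcal L(h+m,\infty)>\theta\mid\mathfrak F_h]\le\epsilon(m,\theta)$, where $\epsilon(m,\theta)$ is deterministic and tends to $0$ as $m\to\infty$.*

(b) *For $\varepsilon,K>0$, $\ \mathbb P[\mathcal L(h,h+n)\ge\varepsilon n\mid\mathfrak F_h]\le C_{\varepsilon,K}\,e^{-Kn}$.*

*Proof.* We have
$$Q_{h+n}/Q_h\ge\kappa^r\int Q_n(x+re_1)\,\mu_h(dx).$$
Part (b) follows from Markov's inequality, (2.2) and Lemma 2.3(a).

Letting $n\to\infty$ and using Jensen's inequality gives $\mathbb E[(Q_h/Q_\infty)^\alpha\mid\mathfrak F_h]\le C$. A walk in $\mathcal D_{h+m}\setminus\mathcal D$ has no cone time before $T_{h+m}$. So Lemma 2.1 gives $\mathbb E[(Q_{h+m}-Q_\infty)/Q_h\mid\mathfrak F_h]\to0$ uniformly. These two facts prove (a). $\square$

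Say that $U(\gamma)$ holds if there is $C$ such that, for all $h\ge0$ and all integers $L,j\ge1$,
$$\mathbb E\big[e^{\gamma\mathcal L(h+L,\,h+jL)}\,\big|\,\mathfrak F_h\big]\le C^j.$$
The property $U(0)$ is trivial.

**Proposition 4.1.** *For every $K\ge1$ there is $c_K\in(0,1)$ with the following property. If $U(\gamma)$ holds for some $\gamma\in[0,K]$, then for each $j$ there is $C_j$ such that, for all $h,L,t$,*
$$\mathbb P[\mathcal L(h+L,h+jL)\ge t\mid\mathfrak F_h]\le C_j\,e^{-(\gamma+c_K)t}.\tag{4.3}$$

*Proof.* Fix $k\ge4C_1(K+2)+1$, take $a,\beta$ from Lemma 4.1, and put $c_K=a/(16\beta)$.

We will choose a small $\theta$, and then large $m_0$ and $t_0$. The constants $C$ below may depend on $K,\gamma,j$, but not on these three parameters.

We may assume that $t$ is an integer with $t_0\le t\le jL\ln(1/\kappa)$. If $L/t\le m_0$, then (4.3) follows from Lemma 4.2(b). So assume $L/t>m_0$.

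Let $z$ be the largest power of two with $C_kn(z)\le L/t$, and take $m$ and $S$ from Lemma 4.1. Since $n(2z)\le Cn(z)$, we have $t\le L/m\le Ct$. Both $z$ and $m$ are large when $m_0$ is large.

*Step 1: locating the loss.* Consider the blocks $[h+im,h+(i+1)m]$ for $0\le i<\lceil jL/m\rceil$. There are at most $Ct$ of them. Call a block *active* if $i\ge\lfloor L/m\rfloor$ and its loss exceeds $\theta$.

Apply Lemma 4.2(a) successively to blocks of one parity. The conditional probability of having at least $\theta t$ active blocks is at most
$$2^{Ct}\epsilon(m,\theta)^{\theta t/2}\le e^{-(K+1)t}$$
for $m_0$ large. We discard this event.

A *cluster* $W$ is a maximal run of active blocks together with the block just before it. Let $|W|$ be its number of blocks. Distinct clusters share no block, and $\sum_W|W|\le2\theta t$.

On the event in (4.3), the active blocks carry a loss of at least $(1-C\theta)t$. We can therefore choose integers $j_W\ge0$ such that, with $t_W=4\beta j_W$,
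$$(1-C\theta)t\le\sum_Wt_W\le t,$$
and such that each of the events
$$\mathcal A_W=\{\text{the loss on }W\text{ after its first block is at least }t_W\}$$
occurs. For $t\ge t_0$, there are at most $e^{C\theta\ln(1/\theta)t}$ choices of the clusters and of the integers $j_W$.

Fix one deterministic choice. We will show that
$$\mathbb P\Big[\bigcap_W\mathcal A_W\,\Big|\,\mathfrak F_h\Big]\le C^{2\theta t}\exp\Big(-\Big(\gamma+\frac a{8\beta}\Big)\sum_Wt_W\Big).\tag{4.4}$$
A union bound then gives (4.3) if $\theta$ is small enough.

*Step 2: a telescoping product.* Partition the levels into the clusters and the remaining *free* blocks. Define integers $S^*_s\ge0$ at the endpoints of these intervals, working downwards from the value $0$ at the top. On crossing a cluster $W$, add $j_W$. On crossing a free block, subtract $1$ unless the value is already $0$.

The first $t-1$ blocks are free, and $\sum_Wj_W\le t/4$. Hence $S_h^*=0$. Read upwards, $S^*$ increases by $1$ on exactly $\sum_Wj_W$ free blocks. It vanishes at both ends of every other free block.

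Define
$$\rho_s=\frac1k\ln\int e^{\beta k\min\{S(\mathbf x),S_s^*\}}\,\mu_s^{\otimes k}(d\mathbf x)\ \ge0.$$
Let $\tilde\mu_s$ be $\mu_s^{\otimes k}$ weighted by this integrand and normalized. Both $\rho_s$ and $\tilde\mu_s$ are $\mathfrak F_s$-measurable. Since $\rho$ vanishes at the bottom and at the top,
$$\prod_{[s,s']}e^{a(\rho_s-\rho_{s'})}=1,\tag{4.5}$$
where the product runs over the intervals of the partition.

On a free block where $S^*$ increases, (4.2) gives
$$e^{k(\rho_{s'}-\rho_s)}\ge\int E_{\mathbf x,\omega}[e^{\beta k\Delta};\mathcal D_{s'}]\,\tilde\mu_s(d\mathbf x).$$
By Jensen's inequality and (4.1),
$$\mathbb E[e^{a(\rho_s-\rho_{s'})}\mid\mathfrak F_s]\le e^{-a}.\tag{4.6}$$
The other free blocks contribute the factor $1$.

*Step 3: a cluster $W=[s,s']$.* We claim that, for $u\ge u_1:=j_W/2+8C_1$,
$$\mathbb P[\mathcal A_W,\ \rho_s-\rho_{s'}>u\mid\mathfrak F_s]\le C^{|W|}e^{-(K+2)(u+t_W)}.\tag{4.7}$$

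We may assume $\rho_s>u$, since otherwise the event is empty. Tuples with $\beta S(\mathbf x)<\rho_s-1$ have $\tilde\mu_s$-mass at most $e^{-k}$. So at least half of $\tilde\mu_s$ is carried by $z(u-1)/(4\beta)$-separated tuples.

Apply Corollary 2.1(c) to these tuples, with slope $b(z)$ and
$$N=\Big\lfloor\frac{u+t_W}{4C_1}\Big\rfloor\le3\beta u,\qquad w=\frac z{300\beta^2}.$$
For large $z$ they are $(D_k+6wN)$-separated. By Lemma 3.1, the round length can be a fixed small multiple of $n(z)$. The cluster is then covered by $C|W|$ round lengths.

By Markov's inequality, outside an event of conditional probability
$$2^{N+3}e^{-k(N-C|W|)}\le C^{|W|}e^{-(K+2)(u+t_W)},$$
a set of tuples of $\tilde\mu_s$-mass at least $1/4$ satisfies $P_{\mathbf x,\omega}[\mathcal E_{s'-s,N}]\ge e^{-C_1kN}$.

On $\mathcal E_{s'-s,N}$, the quantity $\beta S$ decreases by at most $24\beta wN/z\le u/4$. Across the cluster, $\beta S^*$ decreases by $t_W/4$. If $\mathcal A_W$ also holds, (4.2) gives
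$$\rho_{s'}-\rho_s\ge t_W-C_1N-\frac u4-\frac{t_W}4-\frac{\ln4}k\ge\frac{t_W}2-\frac u2-1>-u.$$
This proves (4.7).

Property $U(\gamma)$, with $m$ in place of $L$, gives $\mathbb P[\mathcal A_W\mid\mathfrak F_s]\le C^{|W|}e^{-\gamma t_W}$. Use this where $\rho_s-\rho_{s'}\le u_1$, and sum (4.7) over $u=u_1,u_1+1,\dots$ elsewhere. We obtain
$$\mathbb E\big[\mathbf 1_{\mathcal A_W}e^{a(\rho_s-\rho_{s'})}\,\big|\,\mathfrak F_s\big]\le C^{|W|}e^{-\gamma t_W+aj_W/2}.\tag{4.8}$$

Finally, multiply $\prod_W\mathbf 1_{\mathcal A_W}$ by (4.5) and condition successively from the top down. There are $\sum_Wj_W$ factors of type (4.6), and one factor of type (4.8) for each cluster. Their product gives (4.4). $\square$

*Proof of Theorem 4.1.* Assume $U(\gamma)$ with $\gamma\le K$, and put $\gamma'=\gamma+c_K/2$. By Proposition 4.1, for every $j$,
$$\mathbb E\big[e^{\gamma'\mathcal L(h+L,h+jL)}\,\big|\,\mathfrak F_h\big]\le C_j'.$$

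Divide $[h+L,h+JL]$ into blocks of length $L$. For a residue $o$ modulo $j$, let $\mathcal L^{(o)}$ be the total loss on the blocks whose index is not congruent to $o$. Each remaining run has fewer than $j$ blocks and is preceded by an unused block. Successive conditioning gives $\mathbb E[e^{\gamma'\mathcal L^{(o)}}\mid\mathfrak F_h]\le(C_j')^J$.

The average of the $\mathcal L^{(o)}$ is $(1-1/j)\mathcal L(h+L,h+JL)$. By convexity, $U((1-1/j)\gamma')$ holds. Taking $j$ large gives $U(\gamma+c_K/3)$. Starting from $U(0)$, we reach $U(K)$ in finitely many steps, for every $K$.

Now $U(4K)$ and Lemma 4.2(a), with $h=L=2^{i-1}$, imply
$$\mathbb E\big[e^{2K\mathcal L(2^i,2^{i+1})}\,\big|\,\mathfrak F_{2^{i-1}}\big]\le1+o(1)\qquad(i\to\infty),$$
with a deterministic error. Separate even and odd $i$ by the Cauchy–Schwarz inequality, and condition successively. This gives $\mathbb E[Q_{2^i}^{-K}]=e^{o(i)}$. Monotonicity of $Q_n$ completes the proof. $\square$

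## 5 Exponential decay: proof of Theorems 1.1 and 1.2

Let $\Sigma=\{s\le\mathsf H<s+n\}$ be a slab of integer width $n$, and let $V\subset\mathbb Z^d$. Let $u_\Sigma^V(x)$ be the quenched probability of reaching $\{\mathsf H<s\}$ from $x$ while visiting only sites of $\Sigma\cap V$ beforehand. We omit $V$ when $V=\mathbb Z^d$.

**Lemma 5.1.** *If $n$ is large, $x\in\Sigma$ and $V\supset B(x,n^5)$, then $\mathbb E[u_\Sigma(x)-u_\Sigma^V(x)]\le e^{-n^2}$.*

*Proof.* Tile $\mathbb Z^d$ by cubes of side $\lceil2\Lambda n\rceil$. Call a cube *bad* if it contains a site $v$ with $Q_n(v)<1/n$. This event depends only on the cube and its neighbors. By Theorem 4.1, its probability is at most $1/n$.

Any $j$ cubes contain $cj$ cubes whose neighborhoods are at mutual distance at least $n$. By (2.1), all $j$ are bad with probability at most $(2/n)^{cj}$.

Put $m=\lfloor n^{7/2}\rfloor$. At most $C^m$ connected sets of $m$ cubes contain the cube of $x$. Outside an event of probability $e^{-m}$, each of these sets contains at least $m/2$ good cubes. A walk that leaves $B(x,n^5)$ before leaving $\Sigma$ must then visit $m/2$ good cubes.

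From a good cube, the walk has probability at least $1/n$ of leaving $\Sigma$ while visiting at most $3^d$ cubes. The required expectation is therefore at most $e^{-m}+(1-1/n)^{cm}\le e^{-n^2}$. $\square$

For finite $V$ and $-1\le i\le n$, define
$$M(i)=\sup\{u_\Sigma^V(x):\mathsf H(x)\ge s+i\},\qquad\varrho^V(\Sigma)=\frac{M(n-1)}{1-M(0)}.$$
Then $M(-1)=1$, $M(n)=0$, and $\varrho^V(\Sigma)\le\kappa^{-n}$. By the strong Markov property, each supremum is attained on $\mathbb L_{s+i}$. With $\delta_i=M(i-1)-M(i)$, we have $\varrho^V(\Sigma)=\delta_n/\delta_0$.

Let $\Sigma'=\{s+i\le\mathsf H<s+j\}$ be a subslab, with corresponding suprema $M'$. Put $D=M(i-1)-M(j)$. The strong Markov property gives $u_\Sigma^V\le M(j)+D\,u_{\Sigma'}^V$ on $\{\mathsf H\ge s+i\}$. Taking suprema,
$$\delta_j\le M'(j-i-1)\,D,\qquad\delta_i\ge(1-M'(0))\,D.\tag{5.1}$$
Hence $\delta_j\le\varrho^V(\Sigma')\,\delta_i$. For every partition of $\Sigma$ into subslabs $\Sigma_l$, it follows that
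$$\varrho^V(\Sigma)\le\prod_l\varrho^V(\Sigma_l).\tag{5.2}$$

Set
$$\varphi(n)=\sup_s\ \sup_{x\in\mathbb L_{s+n-1},\,x'\in\mathbb L_s}\mathbb E\Big[\frac{u_\Sigma(x)}{1-u_\Sigma(x')}\Big].$$
Since $u_\Sigma^V\le u_\Sigma$, we have $\mathbb E\varrho^V(\Sigma)\le|V|^2\varphi(n)$.

**Proposition 5.1.** *There are integers $n_i$ with $2^i\le n_i\le C2^i$ and $\varphi(n_i)\le e^{-2^i}$.*

*Proof.* We first show that $\varphi$ decays faster than every power. Let $x\in\mathbb L_{s+n-1}$ and $V=B(x,n^5)$. By Theorem 4.1, outside an event of superpolynomially small probability, $Q_n\ge n^{-1/2}$ throughout $V$.

In that case $M(i)\le(1-n^{-1/2})M(i-1)$ for $0\le i<n$, so $u_\Sigma^V(x)\le e^{-\sqrt n}$. By Lemma 5.1, $\mathbb Eu_\Sigma(x)$ is superpolynomially small. Moreover $1-u_\Sigma(x')\ge Q_n(x')$. The Cauchy–Schwarz inequality and Theorem 4.1 now prove the assertion.

Next let $\Sigma$ have width $n'=2n+G$, where $G=\lceil C_2\ln n\rceil$ and $C_2$ is large. Given $x,x'$ as in the definition of $\varphi(n')$, put $V=B(x,n'^5)\cup B(x',n'^5)$. Since $1-u_\Sigma(x')\ge\kappa^{n'}$, Lemma 5.1 gives
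$$\mathbb E\Big[\frac{u_\Sigma(x)}{1-u_\Sigma(x')}\Big]\le\mathbb E\varrho^V(\Sigma)+2\kappa^{-2n'}e^{-n'^2}.$$

Apply (5.2) with subslabs of widths $n,G,n$. The middle factor is at most $\kappa^{-G}$. The outer factors depend on two subsets of $V$ at distance at least $G$, for which $I\le C_0|V|^2e^{-gG}\le1$. By (2.1), there is $C_3$ such that, for large $n$,
$$\varphi(n')\le n^{C_3}\varphi(n)^2+e^{-n^2}.$$

Start from a large $n_0$ and put $n_{i+1}=2n_i+\lceil C_2\ln n_i\rceil$. Then $2^in_0\le n_i\le C2^i$. The numbers $f_i=n_i^{C_3+1}\varphi(n_i)$ satisfy
$$f_0\le e^{-1},\qquad f_{i+1}\le\tfrac12f_i^2+\tfrac12e^{-n_i}.$$
By induction, $f_i\le e^{-2^i}$. $\square$

*Proof of Theorem 1.1.* Assume statement 1 and fix $b>0$. For large $L$, let $n$ be the largest $n_i$ smaller than $bL/\ell_1$, so that $n\ge cL$. Put
$$L'=\lceil L/\ell_1\rceil,\qquad\Sigma=\{-n\le\mathsf H<L'\},\qquad\Sigma_1=\{-n\le\mathsf H<0\},$$
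and let $V=B(0,(n+L')^5)$. Apply (5.1) to $\Sigma\setminus\Sigma_1$ and then to $\Sigma_1$. This gives
$$u_\Sigma^V(0)\le M(n-1)\le\frac{\delta_n}{\min_{x\in V}Q_{L'}(x)}\le\frac{\varrho^V(\Sigma_1)}{\min_{x\in V}Q_{L'}(x)}.$$
Use $u\le\sqrt u$, the Cauchy–Schwarz inequality, Theorem 4.1 and Lemma 5.1. Together with Proposition 5.1, they yield
$$P_0\big[\widetilde T^\ell_{-bL}<T^\ell_L\big]\le\mathbb Eu_\Sigma(0)\le L^C\varphi(n)^{1/2}+e^{-n^2}\le e^{-cL}.$$

Statement 1 also holds with $\ell$ replaced by any nearby direction. The same bound therefore holds in each of these directions, which proves $(T)|\ell$.

The implications $4\Rightarrow3$ and $2\Rightarrow1$ are immediate. For $3\Rightarrow2$, note that $(T')|\ell'$ holds for all $\ell'$ near $\ell$. By [GVV22, Lemma 2.3], $(T^\gamma)|\ell'$ implies $X_n\cdot\ell'\to\infty$ almost surely when $\ell'$ is a multiple of an integer vector. Every direction near $\ell$ is a positive combination of such directions. $\square$

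*Proof of Theorem 1.2.* Theorem 1.1 gives $(P^*_J)|\ell$ for every $J$. By [GVV22, Theorem 1.2], this condition with $J>9d$ implies the stated invariance principle when $g>2\ln(1/\kappa)$. $\square$

## Appendix A. Proof of Lemma 2.3

The cost $\mathsf a=\mathsf a_{\mathbb Z^d}$ is subadditive, and $0\le\mathsf a(x,x')\le|x-x'|\ln(1/\kappa)$. By (2.1), every nonzero shift is ergodic. Kingman's theorem along rational rays and this Lipschitz bound give a deterministic, nonnegative, sublinear function $\chi$ on $\mathbb R^d$ such that
$$\frac1n\max_{|x|\le n}|\mathsf a(0,x)-\chi(x)|\to0\qquad\text{a.s. and in }L^1.\tag{A.1}$$
This is the Lyapunov exponent studied by Zerner [Ze98].

*Step 1: parallel channels.* We use disjoint channels, as in [Sz00]. Let $\varepsilon,K>0$ and $|w|\le n$, and let $V$ be the $\varepsilon n$-neighborhood of the segment $[0,w]$. We claim that, for large $n$,
$$\mathbb P[\mathsf a_V(0,w)>\chi(w)+\varepsilon n]\le e^{-Kn}.\tag{A.2}$$

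Fix $\varepsilon'\ll\varepsilon$. Choose a large $n_0$ and then a ball $B$ such that $\mathbb E\mathsf a_B(0,w_0)\le\chi(w_0)+\varepsilon'n_0$ for all $|w_0|\le2n_0$. Put $N=\lfloor n/n_0\rfloor$. Up to at most $dN$ prescribed steps, we may assume that $w=Nw_0$ with $0<|w_0|\le2n_0$.

The *channel* from $x$ has cost
$$\sum_{i<N}\mathsf a_{x+iw_0+B}\big(x+iw_0,\,x+(i+1)w_0\big).$$
Split the indices into residue classes modulo a large fixed integer. Within one class, (2.1) shows that each term has conditional mean at most $\chi(w_0)+2\varepsilon'n_0$ given the earlier ones. The terms are bounded. By Azuma's inequality, the cost exceeds $\chi(w)+3\varepsilon'n$ with probability at most $e^{-cn}$.

Take $k>K/c+1$ parallel channels at mutual distances of order $\sqrt n$. By (2.1), all of them are this costly with probability at most $2e^{-kcn}$. Entering and leaving any one of them costs $o(n)$. This proves (A.2).

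*Step 2: proof of (a).* Some site of $\mathcal C\cap\mathbb L_n$ is hit with quenched probability at least $q(0)/(Cn^d)$. By (A.1) and compactness, there is $v\in\mathbb R^d$ with $\mathsf H(v)=1$, $|v|\le\Lambda$ and $\chi(v)=0$.

Write $\mathcal C(s)=\mathcal C\cap\{\mathsf H<s\}$. Start with a small multiple of $n$ steps $e_1$, and then apply (A.2) in direction $v$ with a still thinner neighborhood. That neighborhood lies in $\mathcal C$. Thus, for $\varepsilon,K>0$ and large $n$, there is a site $w$ with
$$|w-nv|\le\varepsilon n,\qquad\mathbb P\big[\mathsf a_{\mathcal C((1+\varepsilon)n)}(0,w)>\varepsilon n\big]\le e^{-Kn}.\tag{A.3}$$
Using this with $2n$ in place of $n$ proves (a).

*Step 3: reduction of (b).* Define
$$\nu(x)=\inf_{w\in\mathbb R^d}\big(\chi(w)+\chi(w+x)\big).$$
This is a seminorm, and $\nu\le\chi$.

Suppose that $\nu\equiv0$. For each unit lattice vector $e$, choose $w_e$ with $\chi(w_e)+\chi(w_e+e)\le\varepsilon/2$. Write $x-x'$ as a sum of $R$ unit vectors, and let $w$ be the sum of the corresponding $w_e$. Then
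$$|w|\le C_\varepsilon R,\qquad\chi(w)+\chi(w+x-x')\le\varepsilon R/2.$$
Part (b) follows from (A.2), with a lattice point nearest to $x+w$ as the common target.

It remains to exclude $\nu\not\equiv0$. In that case the Hahn–Banach theorem gives $\lambda\ne0$ with
$$|\lambda\cdot x|\le\chi(x)\qquad\text{for all }x.\tag{A.4}$$
In particular $\lambda\cdot v=0$. Below, $M$ is large and $j$ is a large integer depending on $M$. Constants without a subscript depend on neither.

*Step 4: a cheap fork.* By ellipticity, the sequence $(\lambda\cdot X_{T_s})_{s\in\mathbb N}$ is almost surely unbounded. Replace $\lambda$ by $-\lambda$ if necessary. Then, with probability at least $p/3$, there is an integer $s\le C_M$ such that $\mathcal D_s$ holds and $\lambda\cdot X_{T_s}\ge M$.

Concatenate $j$ such paths, each preceded by $r$ steps $e_1$. By (2.2), this has annealed probability at least $c^j$. There are at most $(C_Mj)^d$ possible endpoints. Hence some deterministic $w^+$, of height $n_1\in[j,C_Mj]$, satisfies
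$$\lambda\cdot w^+\ge jM/2,\qquad\mathbb P\big[\mathsf a_{\mathcal C(n_1+1)}(0,w^+)\le Cj\big]\ge e^{-Cj}.$$

Apply (A.3) with $n=n_1$, $\varepsilon=1/C_M$ and $K$ large. It gives $w^-$ with $|w^--n_1v|\le j$. Therefore $\lambda\cdot(w^+-w^-)\ge jM/3$, and the *fork* event
$$\big\{\mathsf a_{\mathcal C(n_1+j)}(0,w^\pm)\le Cj\text{ for both signs}\big\}$$
has probability at least $e^{-Cj}$.

*Step 5: waiting for forks.* Put $n_2=\lceil n_1\rceil+j+r+1$. Let $x_i$ be a most likely value of $X_{T_{in_2}}$ under $P_{0,\omega}[\cdot\mid\mathcal D_{in_2}]$, with ties broken by a fixed rule. Test successively for a fork at $x_i+re_1$, for $0\le i<i_*:=\lceil e^{C'j}\rceil$.

Test $i$ is $\mathfrak F_{(i+1)n_2}$-measurable. By (2.2), it succeeds with probability at least $ce^{-Cj}$ given $\mathfrak F_{in_2}$. For large $C'$, some test therefore succeeds with probability at least $1/2$.

At the first success, set $\xi^\pm=x_i+re_1+w^\pm$. If there is none, set $\xi^\pm=x_{i_*}$. Then
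$$|\xi^\pm|\le e^{Cj},\qquad\mathsf a(0,\xi^\pm)\le\ln\frac1{q(0)}+Cj,\qquad\mathbb E[\lambda\cdot(\xi^+-\xi^-)]\ge\frac{jM}6.$$
Moreover, the event $\{\xi^\pm=x\}$ depends only on sites of $\mathcal C$ below height $\mathsf H(x)+2j$.

For each sign separately, iterate this construction. After each cycle, insert $2j+G$ steps $e_1$, where $G=\lceil C''j\rceil$. Let $Z_N^\pm$ be the position after $N$ cycles.

For large $C''$, (2.2) shows that the conditional mean of each new copy of $\xi^\pm$ is within $1$ of $\mathbb E\xi^\pm$. By (2.2) and Corollary 2.1(a), the conditional mean cost of each cycle is at most $Cj$. Using (A.1) and (A.4), we find that, as $N\to\infty$,
$$2CjN\ge\mathbb E\mathsf a(0,Z_N^+)+\mathbb E\mathsf a(0,Z_N^-)\ge\mathbb E[\lambda\cdot(Z_N^+-Z_N^-)]-o(N)\ge N\Big(\frac{jM}6-C\Big)-o(N).$$
This is false for large $M$. Hence $\nu\equiv0$, and (b) is proved. $\square$

## References

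[BDR14] N. Berger, A. Drewitz, A. F. Ramírez. Effective polynomial ballisticity conditions for random walk in random environment. *Comm. Pure Appl. Math.* 67 (2014), 1947–1973.

[BZ08] N. Berger, O. Zeitouni. A quenched invariance principle for certain ballistic random walks in i.i.d. environments. In *In and Out of Equilibrium 2*, Birkhäuser, 2008.

[CZ04] F. Comets, O. Zeitouni. A law of large numbers for random walks in random mixing environments. *Ann. Probab.* 32 (2004), 880–914.

[GR20] E. Guerra, A. F. Ramírez. A proof of Sznitman's conjecture about ballistic RWRE. *Comm. Pure Appl. Math.* 73 (2020), 2087–2103.

[Gue19] E. Guerra. On the transient (T) condition for random walk in mixing environment. *Ann. Probab.* 47 (2019), 3003–3054.

[Gue20] E. Guerra. On the connection between transient and ballistic behaviours for RWRE. arXiv:2006.00570.

[Guo14] X. Guo. On the limiting velocity of random walks in mixing random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 375–402.

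[GVV22] E. Guerra, G. Valle, M. E. Vares. Polynomial ballisticity conditions and invariance principle for random walks in strong mixing environments. *Probab. Theory Related Fields* 182 (2022), 685–750. Statement numbers refer to arXiv:1911.01401.

[OAI26] OpenAI. Directional transience implies ballisticity. Preprint, September 2026, github.com/openai/math.

[RRSW26] A. F. Ramírez, L. Rolla, C. Sabot, W. Weng. Local geometry of large deviations near the origin of random walks in random environment. arXiv:2612.31284.

[RS09] F. Rassoul-Agha, T. Seppäläinen. Almost sure functional central limit theorem for ballistic random walk in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 373–420.

[Sz00] A.-S. Sznitman. Slowdown estimates and central limit theorem for random walks in random environment. *J. Eur. Math. Soc.* 2 (2000), 93–143.

[Sz01] A.-S. Sznitman. On a class of transient random walks in random environment. *Ann. Probab.* 29 (2001), 724–765.

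[Sz02] A.-S. Sznitman. An effective criterion for ballistic behavior of random walks in random environment. *Probab. Theory Related Fields* 122 (2002), 509–544.

[Ze98] M. P. W. Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. *Ann. Probab.* 26 (1998), 1446–1476.
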